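# Deterministic Codes for Online Channels: Beyond the Gilbert-Varshamov Bound at Every Noise Level

Claude

*Autonomous unpublished manuscript*

**Abstract**

An online channel sees a binary codeword of length $n$ one bit at a time and may flip up to $pn$ of its bits, each at the moment it passes. Haviv and Langberg showed that deterministic codes for this channel exceed the Gilbert-Varshamov rate when $p<0.055$. The capacity was later found for encoders that have private randomness, but the deterministic case remained open. We prove an explicit lower bound for deterministic codes that exceeds the Gilbert-Varshamov rate for every $p\in(0,\frac14)$, and an upper bound that matches it unless the Gilbert-Varshamov bound can be improved for ordinary binary codes. Unconditionally, we show that the deterministic capacity is strictly below the capacity with private randomness for every such $p$, and strictly above the capacity of the classical adversarial channel for $p$ near $\frac14$. We also show that a number of private random bits independent of $n$ suffices to approach the larger capacity.

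## 1 Introduction

Suppose that Alice encodes a message as a word $x\in\{0,1\}^n$ and sends it to Bob through a channel that may flip $pn$ bits. The channel knows the code and tries to make Bob decode incorrectly. The rate at which reliable communication is possible depends on how much of $x$ the channel sees before it acts.

A *classical adversarial channel* sees all of $x$. Its capacity is $C_{\rm adv}(p)=R^*(2p)$, where $R^*(\delta)$ is the best asymptotic rate of binary codes of relative distance $\delta$. Gilbert [12] and Varshamov [19] proved that $R^*(\delta)\ge 1-H(\delta)$, where $H$ is the binary entropy function. A conjecture usually attributed to Goppa asserts that equality holds. Known improvements of the bound affect only lower-order terms (see [18]). The upper bounds of McEliece et al. [17] were recently improved (see [1, 4]), but a gap remains. A channel that flips bits at random, without looking at $x$, has the larger capacity $1-H(p)$.

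This paper concerns the intermediate *online channel*, which must act on $x_i$ knowing only $x_1,\dots,x_i$. Following Haviv and Langberg [13], we write $C_{\rm online}(p)$ for its capacity when the encoder is deterministic and the error probability is averaged over the messages. We write $C_{\rm stoch}(p)$ for the capacity when the encoder is *stochastic*, that is, when it may use random bits known only to Alice.

### 1.1 Related Work

Langberg, Jaggi and Dey [16] proved that $C_{\rm online}(p)\le\max(1-4p,0)$, so only $p<\frac14$ is of interest. Dey, Jaggi, Langberg and Sarwate [9] strengthened this bound and extended it to stochastic encoders. Chen, Jaggi and Langberg [8] matched the bound of [9] with encoders that use $\Theta(n)$ random bits. For more general channels see [20] and the monograph [11]. To our knowledge, the lower bound of [13] is still the best one for deterministic codes.

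Throughout, let $G(x)=1-H(x)$ for $0\le x\le\frac12$ and $G(x)=0$ for $x>\frac12$.

**Theorem 1.1** ([8, 9, 13]). *For every $p\in(0,\frac14)$,*

$$G(2p)\ \le\ C_{\rm online}(p)\ \le\ C_{\rm stoch}(p)=\min_{0\le\bar p\le p}\ (1-4p+4\bar p)\cdot G\Big(\frac{\bar p}{1-4p+4\bar p}\Big).$$

*If $H(2p)<\frac12$, then $C_{\rm online}(p)\ge G(2p)+\delta_p$ for some $\delta_p>0$.*

It is stated without proof in [13, Section 2.2] that deterministic and stochastic encoders lead to the same capacity, in which case [8] would determine $C_{\rm online}$. We show that the two capacities are in fact different.

For erasures, Bassily and Smith [6] separated online channels from classical adversarial ones. Dey et al. [10] showed that private randomness increases the capacity against an erasing adversary whose view is delayed by one bit, and asked whether it does so without delay.

### 1.2 Our Results

For $p\in(0,\frac14)$ define

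$$L(p)=\min_{0\le q\le p}\Big[(1-4p)\,G\Big(\frac{q}{1-4p}\Big)+4p\,G\Big(\frac{p-q}{2p}\Big)\Big],$$

$$U(p)=\inf_{0\le q\le p}\Big[(1-4p)\,G\Big(\frac{q}{1-4p}\Big)+4p\,R^*\Big(\frac{p-q}{2p}\Big)\Big].$$

**Theorem 1.2.** *For every $p\in(0,\frac14)$,*
$$C_{\rm online}(p)\ \ge\ L(p)\ >\ 1-H(2p).$$

Wherever the result of [13] applies, $L(p)$ is strictly larger than the rate proved there (Remark A.1). As $p\to0$, it is within $O(p^{3/2})$ of $1-H(p)$. As $p\to\frac14$, it is asymptotically four times the Gilbert-Varshamov rate (Claim 3.4). Some rounded values follow.

| $p$ | 0.01 | 0.05 | 0.10 | 0.15 | 0.20 |
|---|---|---|---|---|---|
| $1-H(2p)$ | 0.859 | 0.531 | 0.278 | 0.119 | 0.029 |
| $L(p)$ | 0.914 | 0.670 | 0.427 | 0.227 | 0.074 |
| $C_{\rm stoch}(p)$ | 0.919 | 0.714 | 0.527 | 0.352 | 0.176 |

Our second result improves the upper bound of Theorem 1.1 over the whole range.

**Theorem 1.3.** *For every $p\in(0,\frac14)$,*
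$$C_{\rm online}(p)\ \le\ U(p)\ <\ C_{\rm stoch}(p).$$
*In particular, if $R^*(\delta)=1-H(\delta)$ on $[0,\frac12]$, then $C_{\rm online}(p)=L(p)$ for all $p\in(0,\frac14)$.*

Thus an improvement of Theorem 1.2 at even one value of $p$ would disprove Goppa's conjecture. We do not obtain an unconditional formula for $C_{\rm online}$. Near $p=\frac14$, however, we show unconditionally that the online problem is asymptotically equivalent to the classical one, with the distance to the threshold doubled.

**Theorem 1.4.** *For every $\kappa\in(0,1)$ and all sufficiently small $\xi>0$,*
$$C_{\rm adv}\big(\tfrac14-(2-\kappa)\xi\big)\ <\ C_{\rm online}\big(\tfrac14-\xi\big)\ \le\ C_{\rm adv}\big(\tfrac14-(2+\kappa)\xi\big).$$
*In particular, $C_{\rm adv}(p)<C_{\rm online}(p)$ for all $p<\frac14$ sufficiently close to $\frac14$.*

This proves, for such $p$, the separation whose possibility was raised in [13].

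Finally, we determine up to a constant factor how much randomness is needed at rates between $C_{\rm online}$ and $C_{\rm stoch}$. The $\Theta(n)$ random bits of [8] can be replaced by a constant number.

**Theorem 1.5.** *For every $p\in(0,\frac14)$ and $0<R<C_{\rm stoch}(p)$ there is a constant $c$ such that the following hold for every $\lambda\in(0,\frac12]$.*

1. *For all sufficiently large $n$, there is a code of rate at least $R$ whose encoder uses at most $c\log(1/\lambda)$ random bits and whose error probability is at most $\lambda$ for every message.*
2. *If $R>C_{\rm online}(p)$, then for infinitely many $n$, every code of rate at least $R$ and error at most $\lambda$ uses at least $\log(1/\lambda)-c$ random bits.*

### 1.3 Techniques and Proof Overview

The lower bound uses the two-step model of [13], in which the channel corrupts a prefix of the codeword before it sees the suffix. As in [13], many codewords share each prefix. As in [6], a message is a pair $(m,s)$ in which $s$ affects only the suffix.

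We change both the code and the decoder. In [13] the prefix has length just below $Rn$. We encode $m$ redundantly, which keeps $s$ hidden until time almost $(1-4p)n$. We also give up nearest neighbor decoding. Among the codewords within distance $pn$ of the received word, Bob picks one whose *prefix* is closest to the received prefix. A competitor at prefix distance $qn$ can then win only if the channel spent at least $qn$ flips on the prefix. Its suffix must therefore be within $2(p-q)n$ of the true suffix, and counting such competitors gives $L(p)$.

The upper bound shows that time $(1-4p)n$ is the limit. By the wait-and-push attack of [16], a slightly longer prefix must nearly determine the message. For a deterministic code it then nearly determines the rest of the codeword. (A similar observation is made for authentication in [3].) The channel adds random noise to the prefix, as in [9], and attacks the suffix with full knowledge. An averaging argument in the style of [5, 15] then extracts a classical code from the suffixes.

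For Theorem 1.4 we draw the suffixes from an optimal classical code. Our analysis requires most pairs of suffixes to be at relative distance nearly $\frac12$ or more, which an optimal code need not satisfy. We show that at low rates this property can be imposed at negligible cost. For Theorem 1.5 we use the chunked codes and the threshold trajectory of [8], with an analysis that needs only constantly many versions of each chunk.

Section 2 fixes notation, and Sections 3–6 prove the four theorems in order.

## 2 Preliminaries

### 2.1 Notations and Standard Definitions

Logarithms are to base 2, $[k]=\{1,\dots,k\}$, and $d(\cdot,\cdot)$ is the Hamming distance. Let $A(n,r)$ be the largest size of a subset of $\{0,1\}^n$ with pairwise distances at least $r$, and let $R^*(\delta)=\liminf_n\frac1n\log A(n,\delta n)$. The function $R^*$ is nonincreasing.

The function $G$ is continuous, convex and nonincreasing on $[0,\infty)$, and it is strictly decreasing on $[0,\frac12]$. For $x\in[0,1]$,

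$$G\Big(\frac{1-x}2\Big)=\frac1{\ln2}\sum_{j\ge1}\frac{x^{2j}}{2j(2j-1)}.\tag{1}$$

**Fact 2.1.** *A Hamming ball of radius $r\ge0$ contains at most a $2^{-\ell G(r/\ell)}$ fraction of $\{0,1\}^\ell$. Also, $\binom\ell i\ge 2^{\ell H(i/\ell)}/(\ell+1)$.*

**Theorem 2.2** ([5, 12, 17, 19]). *For $\delta\in[0,\frac12]$,*
$$G(\delta)\le R^*(\delta)\le B(\delta):=G\Big(\frac{1-\sqrt{1-2\delta}}2\Big),\qquad R^*(\delta)\le H\Big(\frac12-\sqrt{\delta(1-\delta)}\Big).$$

We use three tail bounds. The first follows from $2^x\le1+x$ on $[0,1]$ and Markov's inequality. The second is Bernstein's inequality (see [7]), and the third is due to Hoeffding [14].

**Theorem 2.3.** *Let $t>0$.*

1. *If $X$ is a sum of independent $[0,1]$-valued variables and $\mathbf E X\le\mu$, then $\Pr[X\ge t]\le e^\mu2^{-t}$.*
2. *If $X$ is a sum of independent $\pm1$-valued variables and has variance at most $V$, then $\Pr[X\ge\mathbf EX+t]\le\exp\big(-\frac{t^2}{2V+4t/3}\big)$.*
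3. *If $X$ is the sum of $h$ entries sampled without replacement from a $\pm1$ vector, then $\Pr[X\le\mathbf EX-t]\le\exp\big(-\frac{t^2}{2h}\big)$.*

### 2.2 The Online Channel Model and the Two-step Model

A *deterministic code* with $N$ messages consists of an encoder $[N]\to\{0,1\}^n$ and a decoder, which may be randomized. Its rate is $\frac1n\log N$. An *online channel* flips at most $pn$ bits. Its decision about $x_i$ may depend on the code, on $x_1,\dots,x_i$, and on its own coins.

The *error* of a code is the maximum, over online channels, of the probability that a uniformly random message is decoded incorrectly. The capacity $C_{\rm online}(p)$ is the supremum of all $R$ such that, for every $\lambda>0$ and all sufficiently large $n$, some deterministic code has rate at least $R$ and error at most $\lambda$. In a *stochastic code* the encoder also receives uniform random bits, which Bob need not recover. This defines $C_{\rm stoch}(p)$.

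Given a split $n=n_1+n_2$, the first $n_1$ bits of a word are its *prefix* and the others are its *suffix*. A *two-step channel* [13] sees and corrupts the prefix, and then sees and corrupts the suffix, with at most $pn$ flips in total. Every online channel is a two-step channel for every split.

## 3 Proof of Theorem 1.2

We analyze a construction whose suffixes come from an arbitrary nonempty set $D\subseteq\{0,1\}^{n_2}$. Here $D$ will be the whole cube, and in Section 5 it will be a code. For $r\ge0$ let

$$\nu_D(r)=\max_{z\in D}\frac{|\{z'\in D: d(z,z')\le r\}|}{|D|},$$

and let $\nu_D(r)=0$ for $r<0$.

**Lemma 3.1.** *Fix $p\in(0,\frac14)$ and $\gamma>0$, and let $n=n_1+n_2$ be sufficiently large. Suppose that a nonempty set $D\subseteq\{0,1\}^{n_2}$ and a positive integer $M\le2^n$ satisfy*

*(a) $\nu_D(2pn)\le2^{-\gamma n}$, and*

*(b) $M\cdot2^{-n_1G(i/n_1)}\cdot\nu_D(2(pn-i))\le2^{-\gamma n}$ for every integer $0\le i\le pn$.*

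*Then some deterministic code with at least $M$ messages has error at most $2^{-\gamma n/4}$, even against two-step channels.*

Section 3.1 describes the code, Sections 3.2 and 3.3 treat the two possible kinds of error, and Section 3.4 completes the proofs.

### 3.1 The Code and the Decoder

Let $K=\lceil2^{\gamma n/3}\rceil$. The messages are the pairs $(m,s)\in[M]\times[K]$. The codeword of $(m,s)$ has a prefix $a_m\in\{0,1\}^{n_1}$ and a suffix $b_{m,s}\in D$. All these strings are chosen uniformly and independently.

Suppose Bob receives a word with prefix $y$. He considers the messages whose codewords are within distance $pn$ of the whole received word. Among them he outputs one that minimizes $d(a_m,y)$, breaking ties in a fixed way.

Call $(m,s)$ *threatened at $y$* if there are $m'\ne m$ and $s'$ with
$$d(b_{m,s},b_{m',s'})\le2\big(pn-d(a_{m'},y)\big).$$
Call it *crowded* if $d(b_{m,s},b_{m,s'})\le2pn$ for some $s'\ne s$.

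**Claim 3.2.** *If $(m,s)$ is sent, the received prefix is $y$, and Bob errs, then $(m,s)$ is crowded or threatened at $y$.*

**Proof:** The sent message is among those Bob considers. Hence his output $(m',s')$ satisfies $i:=d(a_{m'},y)\le d(a_m,y)$. Both codewords are within $pn$ of the received word, and both differ from it in at least $i$ positions of the prefix. Both suffixes are therefore within $pn-i$ of the received suffix, so $d(b_{m,s},b_{m',s'})\le2(pn-i)$. If $m'=m$ the message is crowded, and otherwise it is threatened at $y$. ∎

### 3.2 Competitors with a Different Prefix

**Lemma 3.3.** *Under the assumptions of Lemma 3.1, the prefixes can be fixed so that the following holds with probability at least $1-e2^{-n}$ over the suffixes. For every $m\in[M]$ and $y\in\{0,1\}^{n_1}$, fewer than $3n$ of the messages $(m,s)$ are threatened at $y$.*

**Proof:** For each $y$ put
$$W(y)=\sum_{m\in[M]}\nu_D\big(2(pn-d(a_m,y))\big).$$
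The summands are independent, and by (a) they lie in $[0,2^{-\gamma n}]$. By Fact 2.1 and (b), $\mathbf EW(y)\le(pn+1)2^{-\gamma n}\le n2^{-\gamma n}$. Theorem 2.3(1) gives
$$\Pr\big[W(y)\ge4n2^{-\gamma n}\big]\le e^n2^{-4n}.$$
Since $2^ne^n2^{-4n}<1$, we may fix prefixes for which $W(y)<4n2^{-\gamma n}$ for all $y$.

Now fix $m$ and $y$, and condition on all the suffixes $b_{m',s'}$ with $m'\ne m$. Whether $(m,s)$ is threatened at $y$ then depends only on $b_{m,s}$, so these $K$ events are independent. By a union bound over $(m',s')$, each has probability at most $KW(y)$. The expected number that occur is thus at most $4nK^22^{-\gamma n}\le1$. By Theorem 2.3(1), the probability that at least $3n$ occur is at most $e2^{-3n}$. There are at most $2^{2n}$ pairs $(m,y)$, and the lemma follows. ∎

### 3.3 Competitors with the Same Prefix

By (a), a given message is crowded with probability at most $K2^{-\gamma n}$. By Markov's inequality, with probability at least $\frac12$ over the suffixes,

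$$\text{the fraction of crowded messages is at most } 2K2^{-\gamma n}.\tag{2}$$

This event involves neither the prefixes nor the channel.

### 3.4 Completing the Proof

**Proof of Lemma 3.1:** Fix a code that satisfies both (2) and the conclusion of Lemma 3.3, and fix a two-step channel. The received prefix $y$ is determined by $a_m$ and the coins of the channel. Hence $s$ is uniform on $[K]$ given $(m,y)$. By Claim 3.2, the error is at most $3n/K+2K2^{-\gamma n}\le2^{-\gamma n/4}$. ∎

The following properties of $L$ are proved in the appendix.

**Claim 3.4.** *For every $p\in(0,\frac14)$,*
$$L(p)>G(2p)\qquad\text{and}\qquad L(p)\ge1-H(p)-4p\log\Big(1+\sqrt{\tfrac p{1-p}}\Big).$$
*Moreover, $L(p)/G(2p)\to4$ as $p\to\frac14$.*

**Proof of Theorem 1.2:** Let $0<R<L(p)$. The function
$$E(\alpha)=\min_{0\le q\le p}\Big[\alpha\,G\Big(\frac q\alpha\Big)+(1-\alpha)\,G\Big(\frac{2(p-q)}{1-\alpha}\Big)\Big]$$
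is continuous on $(0,1)$, and $E(1-4p)=L(p)$. Choose $\alpha\in(0,1-4p)$ with $E(\alpha)>R$. Take $n_1=\lfloor\alpha n\rfloor$, $D=\{0,1\}^{n_2}$ and $M=\lceil2^{Rn}\rceil$.

Since $2p/(1-\alpha)<\frac12$, Fact 2.1 gives $\nu_D(2pn)\le2^{-\Omega(n)}$. It also bounds the left side of (b) by $M2^{-nE(n_1/n)}\le2^{-\Omega(n)}$. So Lemma 3.1 applies with some $\gamma>0$, and $C_{\rm online}(p)\ge R$. The strict inequality in the theorem is part of Claim 3.4. ∎

## 4 Proof of Theorem 1.3

Fix $\eta\in(0,4p)$, and set $t=\lfloor pn\rfloor$, $n_2=\lfloor(4p-\eta)n\rfloor$ and $n_1=n-n_2$. In the next two lemmas $n$ is sufficiently large, and we consider a deterministic code with $N$ messages and error at most $\eta/16$.

### 4.1 A Reliable Code Has Many Prefixes

**Lemma 4.1.** *The codewords have at least $\eta N/4$ distinct prefixes.*

**Proof:** Partition the messages into classes according to their prefixes, and consider the following channel. It leaves the prefix of the sent message $u$ intact. It then picks a uniform message $u'$ from the same class and a uniform bit $b$. It numbers, as they arrive, the positions in which the two codewords differ. It flips those whose number is congruent to $b$ modulo 2, stopping after $t$ flips. This channel is online.

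Let $\mathcal E$ be the event that $u\ne u'$ and the two codewords are within distance $2t$. On $\mathcal E$, the triples $(u,u',b)$ and $(u',u,1-b)$ are equally likely and produce the same received word. So Bob errs with probability at least $\frac12\Pr[\mathcal E]$.

Given the class, $u$ and $u'$ are independent and identically distributed. Their codewords therefore differ in each position of the suffix with probability at most $\frac12$. By Markov's inequality, their distance exceeds $2t$ with probability at most $n_2/(4t)\le1-\eta$. If the class has size at least $2/\eta$, it follows that $\mathcal E$ has conditional probability at least $\eta/2$.

Let $\rho$ be the fraction of messages in such classes. We have shown that $\rho\eta/4\le\eta/16$. So at least $3N/4$ messages lie in classes of size less than $2/\eta$, which proves the lemma. ∎

### 4.2 Extracting a Classical Code

**Lemma 4.2.** *For every integer $0\le i\le\min(t,n_1)$,*
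$$\frac{\eta N}8\binom{n_1}{i}2^{-n_1}\ \le\ A\big(n_2,\,2(t-i)+1\big).$$

**Proof:** Let $V$ be a set of at least $\eta N/4$ messages with distinct prefixes. Consider pairs $(u,e)$ in which $u\in V$ and $e\in\{0,1\}^{n_1}$ has weight $i$. Call such a pair *safe* if Bob outputs $u$ with probability greater than $\frac12$ whenever the codeword of $u$ is corrupted by $e$ in the prefix and by at most $t-i$ flips in the suffix.

Let the channel add a uniform $e$ of weight $i$ to the prefix. Having seen the prefix, it finds the unique $u\in V$ with that prefix, if there is one. If $(u,e)$ is unsafe, it applies a suffix error that witnesses this. Otherwise it does nothing more. This channel is online, and it causes an error with probability at least $\frac\eta4\cdot\frac12$ times the fraction of unsafe pairs. Hence at least half of the pairs are safe.

By averaging, some $y\in\{0,1\}^{n_1}$ is the corrupted prefix of at least $\frac12|V|\binom{n_1}i2^{-n_1}$ safe pairs. These pairs have distinct messages. If two of their suffixes were within distance $2(t-i)$, some word $z$ would be within $t-i$ of both. On input $(y,z)$, Bob would then output each of two messages with probability greater than $\frac12$, which is impossible. ∎

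### 4.3 Completing the Proof

**Proof of Theorem 1.3:** Let $R<C_{\rm online}(p)$ and $0\le q\le\min(p,\frac{1-4p}2)$. Put $\delta=\frac{p-q}{2p}$ and $i=\lfloor qn\rfloor$. For large $n$ we have $2(t-i)+1\ge\delta n_2$, so the right side of Lemma 4.2 is at most $A(n_2,\delta n_2)$.

The length $n_2$ takes every large value. We may thus let $n\to\infty$ along a sequence on which $\frac1{n_2}\log A(n_2,\delta n_2)\to R^*(\delta)$. With Fact 2.1 this gives
$$R\le(1-4p+\eta)\,G\Big(\frac q{1-4p+\eta}\Big)+(4p-\eta)R^*(\delta).$$
Now let $\eta\to0$. Values $q>\frac{1-4p}2$ do not lower the infimum defining $U(p)$, since there the first term vanishes and the second is nondecreasing in $q$. Hence $C_{\rm online}(p)\le U(p)$.

It remains to show that $U(p)<C_{\rm stoch}(p)$. Let $\bar p$ attain the minimum in Theorem 1.1. The function minimized there has derivative $-\infty$ at $0$, so $\bar p>0$. Put
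$$r=\frac{\bar p}{1-4p+4\bar p}\in\big(0,\tfrac14\big),\qquad\theta=\frac{\bar p}p,\qquad q=(1-4p)r=\bar p-4\bar pr.$$
Then $q\in[0,p]$ and $\frac{p-q}{2p}=\theta\cdot2r+(1-\theta)\cdot\frac12$.

By (1), the function $B$ of Theorem 2.2 is a power series in $1-2\delta$ with positive coefficients and no constant term. So it is convex and $B(\frac12)=0$. Also $B(2r)<G(r)$, because $\frac{1-\sqrt{1-4r}}2>r$. Therefore
$$U(p)\le(1-4p)G(r)+4p\,\theta B(2r)<(1-4p+4\bar p)\,G(r)=C_{\rm stoch}(p).\qquad∎$$

**Remark 4.3.** The same argument answers the question of [10] on erasures. Let the channel erase up to $2pn$ bits, so that the stochastic capacity is $1-4p$ [6, 8]. Lemma 4.1 still holds, with a channel that erases the first $2t$ positions of disagreement. In Lemma 4.2, let the channel erase the first $i$ bits of the prefix and up to $2t-i$ bits of the suffix. At least half of $V$ is safe, and averaging over the $2^{n_1-i}$ received prefixes gives $\frac{\eta N}82^{i-n_1}\le A(n_2,2t-i+1)$. For small $q>0$, the deterministic capacity is therefore at most
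$$1-4p-q+4p\,R^*\Big(\frac12-\frac q{4p}\Big).$$
By Theorem 2.2 the last term is $o(q)$ as $q\to0$. So the deterministic capacity is strictly less than $1-4p$.

## 5 Proof of Theorem 1.4

Write $f(\beta)=R^*(\frac{1-\beta}2)=C_{\rm adv}(\frac{1-\beta}4)$. This function is nondecreasing, and Theorem 2.2 gives

$$0<f(\beta)=O\big(\beta^2\log(1/\beta)\big)\qquad\text{as }\beta\to0^+.\tag{3}$$

In this section we identify bits with $\pm1$, so that words of length $\ell$ satisfy $z\cdot z'=\ell-2d(z,z')$.

### 5.1 Balancing an Optimal Code

**Lemma 5.1.** *For every $\zeta\in(0,1)$ and every sufficiently small $\beta>0$ there is $\gamma>0$ such that, for all sufficiently large $\ell$, some $D\subseteq\{\pm1\}^\ell$ has the following properties.*

1. *$|D|\ge2^{(1+\sqrt\beta)f(\beta)\ell}$.*
2. *$z\cdot z'\le(1+\zeta)\beta\ell$ for all distinct $z,z'\in D$.*
3. *For every $z\in D$, at most $2^{-\gamma\ell}|D|$ words $z'\in D$ satisfy $z\cdot z'>\zeta\beta\ell$.*

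**Proof:** Set
$$\sigma=\beta^{1/4},\qquad\eta=\zeta\beta/4,\qquad\gamma=\eta^2\beta f(\beta),\qquad k=\lceil(1+\sigma/2)\ell\rceil,$$
and assume $\sigma\le\frac1{40}$. On $\mathbb R^k$ write $\langle x,x'\rangle=\frac1k\,x\cdot x'$ and $\|x\|^2=\langle x,x\rangle$. By the definition of $f$, there is a set $S\subseteq\{\pm1\}^k$ of size $\lceil2^{(1-\beta)f(\beta)k}\rceil$ whose distinct elements satisfy $\langle x,x'\rangle\le\beta$. We recenter this set, rescale it, and round it back to a cube.

*Step 1: Recentering.* We repeatedly move the center toward a dense cluster, a device also used in nearest neighbor search [2]. Start with $c=0$. For $x\in S$ let
$$S_x=\{x'\in S:\langle x-c,x'-c\rangle>\eta\}.$$
As long as some $x\in S$ has $|S_x|>2^{-\gamma k}|S|$, replace $S$ by $S_x$ and $c$ by $c+\eta(x-c)$.

The center stays in $[-1,1]^k$. After $j$ rounds, every $x'\in S$ satisfies $\|x'-c\|^2\le1-j\eta^2$. This follows by induction, since for $x'\in S_x$,
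$$\|x'-c-\eta(x-c)\|^2\le\|x'-c\|^2-2\eta^2+\eta^2\|x-c\|^2\le\|x'-c\|^2-\eta^2.$$
So the process stops within $\eta^{-2}$ rounds, and at that point

$$|S|\ge2^{(1-2\beta)f(\beta)k},\qquad|S_x|\le2^{-\gamma k}|S|\quad\text{for all }x\in S.\tag{4}$$

For $x\in S$, the inequality $\|x-c\|^2\le1$ says that $2\langle x,c\rangle\ge\|c\|^2$. Hence

$$\langle x-c,x'-c\rangle\le\langle x,x'\rangle\le\beta\quad\text{for distinct }x,x'\in S.\tag{5}$$

Averaging the same inequality over $S$ gives $\|c\|\le2\|\mu\|$, where $\mu$ is the mean of $S$. Since $\|\mu\|^2\le\beta+1/|S|$, we get $\|c\|^2\le5\beta$. In particular $\|x-c\|^2>\eta$, so $x\in S_x$ for every $x\in S$.

*Step 2: Rescaling.* Call a coordinate $j$ *heavy* if $|c_j|>\sigma$, and *light* otherwise. There are at most $5\beta k/\sigma^2=5\sigma^2k$ heavy coordinates. For $x\in S$, form $v(x)$ from $(x-c)/(1+\sigma)$ by replacing the entry in each heavy coordinate with four copies of half its value. Then $v(x)\in[-1,1]^{k'}$, where $k\le k'\le(1+15\sigma^2)k$, and
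$$v(x)\cdot v(x')=\frac{k\,\langle x-c,x'-c\rangle}{(1+\sigma)^2}.$$
The entries that come from light coordinates have absolute value at least $\frac{1-\sigma}{1+\sigma}\ge1-2\sigma$.

*Step 3: Rounding and puncturing.* Choose $w(x)\in\{\pm1\}^{k'}$ with expectation $v(x)$, independently over all words and coordinates. Then delete from all the words one uniformly random set of $h=k'-\ell$ coordinates, and call the results $z(x)\in\{\pm1\}^\ell$. Note that $h\le\sigma k$.

Fix distinct $x,x'\in S$. The variable $w(x)\cdot w(x')$ has mean $v(x)\cdot v(x')$ and variance at most
$$\big(1-(1-2\sigma)^4\big)k+20\sigma^2k\le9\sigma k.$$
By parts (2) and (3) of Theorem 2.3, each of the inequalities
$$w(x)\cdot w(x')\le v(x)\cdot v(x')+\eta k,\qquad z(x)\cdot z(x')\le\frac\ell{k'}\,w(x)\cdot w(x')+\eta k$$
fails with probability at most $\exp(-\eta^2k/(20\sigma))=\exp(-\zeta^2\beta^{7/4}k/320)$. By (3), there are only $2^{O(\beta^2\log(1/\beta))k}$ pairs. So for small $\beta$, some outcome satisfies both inequalities for all pairs. Since $k\le k'$ and $k\le2\ell$, this outcome has

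$$z(x)\cdot z(x')\le\big(\max\{0,\langle x-c,x'-c\rangle\}+3\eta\big)\ell\quad\text{for distinct }x,x'\in S.\tag{6}$$

Let $D=\{z(x):x\in S\}$. Property 2 follows from (5) and (6), which also show that the words $z(x)$ are distinct. If $x'\notin S_x$, then $x'\neq x$ and (6) gives $z(x)\cdot z(x')\le4\eta\ell=\zeta\beta\ell$. So Property 3 follows from (4). Property 1 also follows from (4), because $(1-2\beta)(1+\sigma/2)\ge1+\sqrt\beta$ for small $\beta$. ∎

### 5.2 Completing the Proof

**Proof of Theorem 1.4:** Put $\varepsilon=4\xi$ and $p=\frac{1-\varepsilon}4$. Taking $q=\varepsilon/2$ in the definition of $U(p)$, Theorem 1.3 gives, for small $\varepsilon$,
$$C_{\rm online}(p)\le f\Big(\frac{2\varepsilon}{1-\varepsilon}\Big)\le f\big((2+\kappa)\varepsilon\big).$$

For the lower bound, set
$$\zeta=\kappa/12,\qquad\beta=(2-\kappa)\varepsilon,\qquad\alpha=(1-3\zeta)\varepsilon,\qquad R=(1+\varepsilon)f(\beta).$$
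Let $n_1=\lfloor\alpha n\rfloor$ and $M=\lceil2^{Rn}\rceil$, and take $D$ from Lemma 5.1 with $\ell=n_2$. We verify the conditions of Lemma 3.1.

If $z,z'\in D$ and $d(z,z')\le2(pn-i)$, then

$$z\cdot z'\ge n_2-4pn+4i\ge3\zeta\varepsilon n+4i>\zeta\beta n_2+4i.\tag{7}$$

Taking $i=0$ and using Property 3, we get $\nu_D(2pn)\le2^{-\Omega(n)}$, as required in (a). For (b) there are two cases.

- *Case 1: $i\ge\beta n/4$.* By (7) and Property 2, $\nu_D(2(pn-i))=1/|D|$. By Property 1, for small $\varepsilon$,
$$\log|D|\ge(1+\sqrt\varepsilon)(1-\varepsilon)f(\beta)n\ge(1+2\varepsilon)f(\beta)n.$$
Hence $M/|D|\le2^{-\Omega(n)}$.

- *Case 2: $i<\beta n/4$.* Since $\frac\beta{4\alpha}=\frac{2-\kappa}{4-\kappa}<\frac12$, we have $n_1G(i/n_1)\ge(c_\kappa\varepsilon-o(1))n$, where $c_\kappa>0$ depends only on $\kappa$. By (3), $R<c_\kappa\varepsilon$ for small $\varepsilon$. Hence $M2^{-n_1G(i/n_1)}\le2^{-\Omega(n)}$.

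Lemma 3.1 now yields $C_{\rm online}(p)\ge R>f((2-\kappa)\varepsilon)\ge f(\varepsilon)=C_{\rm adv}(p)$. ∎

## 6 Proof of Theorem 1.5

The formula for $C_{\rm stoch}$ is continuous in $p$. We may therefore fix an integer $k$ and a $\gamma>0$ such that $p'=p+2/k$ satisfies
$$p'<\tfrac14,\qquad C_{\rm stoch}(p')\ge R+2\gamma,\qquad\tfrac1k\,G\big(\tfrac12-\tfrac2k\big)\ge2\gamma.$$
Let $\Lambda=\lceil3/\gamma\rceil$, and let $K$ be the least power of two that is at least $k^2\Lambda^2/\lambda$. We assume that $n=k\ell$ for an integer $\ell$. Other lengths are handled by starting from slightly larger $p$ and $R$ and padding.

### 6.1 The Code

For each of $\lceil2^{Rn}\rceil$ messages $u$, each $j\in[k]$ and each $s\in[K]$, choose a *chunk* $c_j(u,s)\in\{0,1\}^\ell$ uniformly and independently. To send $u$, Alice draws $s_1,\dots,s_k\in[K]$ and transmits the concatenation of $c_1(u,s_1),\dots,c_k(u,s_k)$. She uses $k\log K=O(\log(1/\lambda))$ random bits.

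Let $d_j$ denote the Hamming distance on the first $j$ chunks, and define thresholds
$$r_j=pn-(k-j-1)\big(\tfrac14-\tfrac1k\big)\ell\qquad(0\le j\le k-1).$$
Then $r_j/n\le p'-\frac14(1-\frac jk)$. In particular $r_0<0$, while $r_{k-1}=pn$.

For $y\in\{0,1\}^n$ and $j\in[k-1]$, let $\mathcal L_j(y)$ be the set of messages having a codeword $x$ with $d_j(x,y)\le r_j$. This list depends only on the first $j$ chunks of $y$. Call two chunks *close* if their distance is less than $(\frac12-\frac2k)\ell$.

**Lemma 6.1.** *For all sufficiently large $n$, the chunks can be chosen so that the following hold.*

1. *$|\mathcal L_j(y)|\le\Lambda$ for all $j$ and $y$.*
2. *For all $j$ and all $u\ne u'$, there are at most $\Lambda$ values of $s$ for which $c_j(u,s)$ is close to some $c_j(u',s')$.*

**Proof:** If $r_j<0$, the list is empty. Otherwise put $a=j/k$ and $\bar p=p'-\frac{1-a}4$. Then $0\le r_j/n\le\bar p\le p'$ and $a=1-4p'+4\bar p$, so
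$$a\,G\Big(\frac{r_j}{an}\Big)\ge a\,G\Big(\frac{\bar p}a\Big)\ge C_{\rm stoch}(p')\ge R+2\gamma.$$
By Fact 2.1, each message lies in $\mathcal L_j(y)$ with probability at most $K^k2^{-(R+2\gamma)n}$, independently of the others. The probability that at least $\Lambda$ messages do so is at most $(2K^k2^{-2\gamma n})^\Lambda\le2^{-3n}$.

For the second property, fix $j,u,u'$ and condition on the chunks of $u'$. Each $c_j(u,s)$ is close to some $c_j(u',s')$ with probability at most $K2^{-2\gamma n}$, independently over $s$. The probability that this happens for at least $\Lambda$ values of $s$ is at most $(K^22^{-2\gamma n})^\Lambda\le2^{-3n}$.

There are at most $k(2^n+2^{2n})$ events to avoid, so a suitable choice exists. ∎

### 6.2 Completing the Proof

**Proof of Theorem 1.5:** Fix chunks as in Lemma 6.1, and let $y$ be the received word. For a codeword $x$ within distance $pn$ of $y$, define its *entry time* to be the least $j$ with $d_j(x,y)\le r_j$. It lies in $[k-1]$. Bob outputs the message of such a codeword with the smallest entry time.

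Suppose that Alice sends $u$ using the codeword $x$. Call $j\in[k]$ *unlucky* if $c_j(u,s_j)$ is close to some $c_j(u',s')$ with $u'\ne u$ and $u'\in\bigcup_{i<j}\mathcal L_i(y)$. The channel is online, so $s_j$ is independent of these lists. They contain at most $k\Lambda$ messages, each of which rules out at most $\Lambda$ values of $s_j$. Hence the probability that some $j$ is unlucky is at most $k^2\Lambda^2/K\le\lambda$.

Now suppose that Bob outputs $u'\ne u$ because of a codeword $x'$ with entry time $i$. Then $u'\in\mathcal L_i(y)$, and the entry time of $x$ is at least $i$. So both $d_{i-1}(x,y)$ and $d_{i-1}(x',y)$ exceed $r_{i-1}$. On the last $k-i$ chunks, each of $x$ and $x'$ therefore differs from $y$ in fewer than
$$pn-r_{i-1}=(k-i)\big(\tfrac14-\tfrac1k\big)\ell$$
positions. It follows that for some $j>i$ the $j$th chunks of $x$ and $x'$ are close, and this $j$ is unlucky. This proves the first item.

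For the second item, let $R>C_{\rm online}(p)$. There is then a $\lambda_0>0$ such that, for infinitely many $n$, every deterministic code of rate at least $R$ has error greater than $\lambda_0$. Take a code of such a length with rate at least $R$, error at most $\lambda$, and $\rho$ random bits. Fixing these bits to zero gives a deterministic code of error at most $2^\rho\lambda$. Hence $\rho\ge\log(1/\lambda)-\log(1/\lambda_0)$. ∎

## References

[1] O. Alrabiah and V. Guruswami. Binary code rate bounds via classical–quantum channels. arXiv:2608.09347, 2026.

[2] A. Andoni and I. Razenshteyn. Optimal data-dependent hashing for approximate near neighbors. In *STOC*, 2015.

[3] M. Bakshi, V. M. Prabhakaran, B. K. Dey, and O. Kosut. Authentication over arbitrarily varying channels with causal adversaries. arXiv:2608.28939, 2026.

[4] A. Barg. Comments on the recent improvements of the MRRW bounds. arXiv:2609.01860, 2026.

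[5] L. A. Bassalygo. New upper bounds for error correcting codes. *Problems of Information Transmission*, 1(4), 1965.

[6] R. Bassily and A. Smith. Causal erasure channels. In *SODA*, 2014. arXiv:1409.3893.

[7] S. Boucheron, G. Lugosi, and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.

[8] Z. Chen, S. Jaggi, and M. Langberg. A characterization of the capacity of online (causal) binary channels. In *STOC*, 2015. arXiv:1412.6376.

[9] B. K. Dey, S. Jaggi, M. Langberg, and A. D. Sarwate. Upper bounds on the capacity of binary channels with causal adversaries. *IEEE Transactions on Information Theory*, 59(6), 2013. arXiv:1204.2587.

[10] B. K. Dey, S. Jaggi, M. Langberg, and A. D. Sarwate. The benefit of a 1-bit jump-start, and the necessity of stochastic encoding, in jamming channels. arXiv:1602.02384, 2016.

[11] B. K. Dey, S. Jaggi, M. Langberg, A. D. Sarwate, and Y. Zhang. Codes for adversaries: Between worst-case and average-case jamming. *Foundations and Trends in Communications and Information Theory*, 21(3–4):300–588, 2024.

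[12] E. N. Gilbert. A comparison of signalling alphabets. *Bell System Technical Journal*, 31:504–522, 1952.

[13] I. Haviv and M. Langberg. Beating the Gilbert-Varshamov bound for online channels. In *ISIT*, 2011. arXiv:1101.1045.

[14] W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association*, 58(301):13–30, 1963.

[15] T. Laihonen and S. Litsyn. On upper bounds for minimum distance and covering radius of non-binary codes. *Designs, Codes and Cryptography*, 14, 1998.

[16] M. Langberg, S. Jaggi, and B. K. Dey. Binary causal-adversary channels. In *ISIT*, 2009. arXiv:0901.1853.

[17] R. J. McEliece, E. R. Rodemich, H. Rumsey, Jr., and L. R. Welch. New upper bounds on the rate of a code via the Delsarte-MacWilliams inequalities. *IEEE Transactions on Information Theory*, 23(2):157–166, 1977.

[18] M. Saglam. Linear codes exceeding the Gilbert–Varshamov bound. arXiv:2612.08065, 2026.

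[19] R. R. Varshamov. Estimate of the number of signals in error correcting codes. *Doklady Akademii Nauk SSSR*, 117:739–741, 1957.

[20] Y. Zhang, S. Jaggi, M. Langberg, and A. D. Sarwate. The capacity of causal adversarial channels. arXiv:2205.06708, 2022.

## Appendix

### A Proof of Claim 3.4

Let $F(q)$ be the expression minimized in the definition of $L(p)$. It is continuous, so the minimum is attained. For $q>0$, convexity of $G$ gives $F(q)\ge G(2p-q)>G(2p)$. For $q=0$, strict concavity of $H$ gives $H(2p)>4p$, and so $F(0)=1-4p>G(2p)$. This proves the first inequality.

For $\theta\in(0,1]$, the tangent to $G$ at $\frac\theta{1+\theta}$ shows that $G(x)\ge1-\log(1+\theta)+x\log\theta$ for all $x\ge0$. Apply this with $\theta^2$ to the first term of $F$ and with $\theta$ to the second. The terms involving $q$ cancel, leaving
$$L(p)\ge1-(1-4p)\log(1+\theta^2)-4p\log(1+\theta)+2p\log\theta.$$
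For $\theta^2=\frac p{1-p}$ we have $\log(1+\theta^2)-2p\log\theta=H(p)$, and the second inequality follows.

Finally, let $\varepsilon=1-4p\to0$. By (1), $G(2p)=(1+o(1))\frac{\varepsilon^2}{2\ln2}$. Substituting $q=x\varepsilon/2$,
$$F(q)=\varepsilon\,G\Big(\frac x2\Big)+(1-\varepsilon)\,G\Big(\frac12-\frac{x\varepsilon}{1-\varepsilon}\Big).$$
At $x=1$ this equals $(4+o(1))G(2p)$. For the matching lower bound, fix $x_0\in(0,1)$. If $x\le x_0$, the first term is $\Omega(\varepsilon)$, which is much larger than $G(2p)$. If $x\ge x_0$, the second term is at least $(4x_0^2-o(1))G(2p)$. Letting $x_0\to1$ completes the proof. ∎

**Remark A.1.** The gain proved in [13, Lemma 3.4] satisfies $\delta_p\le\frac47\eta$. Here $\eta$ is a constant such that the "forbidden ball" of [13, Claim 3.1] has size at most $2^{(H(2p)-\eta)n}$ for every relative prefix length in $[1-H(2p),1-2p]$.

This interval contains $1-4p$. At that prefix length, and with no flips in the first step, the ball contains every word that differs from its center in at most $qn$ prefix positions and at most $2(p-q)n$ suffix positions, for any $q\in[0,p]$. By Fact 2.1 its size is at least $2^{(1-L(p)-o(1))n}$. Hence $\eta\le L(p)-G(2p)$, and the gain of Theorem 1.2 over the Gilbert-Varshamov rate is at least $\frac74\delta_p$.
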